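# Interconnection of Lagrange–Dirac systems: a proof with one test variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs and Yoshimura showed that four descriptions of an interconnected Lagrangian system are equivalent: a Dirac equation and a variational principle for the whole system, and their forced counterparts for the subsystems. We give a short, self-contained proof. All four conditions concern one covector along the curve. Only one implication needs an argument, and it follows from one orthogonal projection and one test variation. We also determine when the interaction forces can be taken to be functions of position and velocity. The original statement says that they always can, which is false without a further hypothesis.

## 1. Introduction

### Previous results

The theorem in question is the main theorem of Jacobs and Yoshimura [JY], which closes their section on interconnection of implicit Lagrangian systems. Our comments refer to the arXiv version. The theorem's four conditions are (i)–(iv) of Theorem 1 below, and its proof in [JY] has four parts.

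1. The interconnected Dirac structure is identified using Gualtieri's tensor product theorem [G], the two-form associated with a Dirac structure, and a dimension count.
2. One proposition proves (i)⇔(ii) by splitting covectors pointwise.
3. Another proves (iii)⇔(iv) by deriving and comparing the equations of motion of the subsystems and of the whole system.
4. The equivalence (i)⇔(iii) is taken from Yoshimura and Marsden [YM].

The smoothness of the forces obtained by the pointwise splitting is not discussed.

Parts of the theorem are reviewed, with reference to [JY], in [PL] and [GY]. Rodríguez Abella [RA] extends it to nonstandard interaction structures. The tensor product is studied further in [B2] and [FM]. I know of no simpler proof of the four-way equivalence than that of [JY], and I take it as the benchmark.

### What is new

**A shorter proof (§3).** We replace the three separate equivalences by the scheme

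$$
\text{(ii)}\Rightarrow\text{(i)}\Rightarrow\text{(iii)},\qquad
\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)},\qquad
\text{(iii)}\Rightarrow\text{(ii)}.
$$

The first four arrows are immediate once the definitions are written out. For the last, we define the force by least squares *before* deriving any equation of motion. The least-squares error is itself an admissible direction of variation, and testing against it shows that it vanishes. This one step gives the forces, their smoothness, and the equations of all the subsystems.

No theorem about Dirac structures or variational principles is used. The number of subsystems is arbitrary, the Lagrangians may be degenerate, the constraints may be nonholonomic, and the curve need not lie in one chart.

**A correction (§4).** The statement in [JY] calls the forces fields $F_i:TQ\to T^*Q_i$, but its proof constructs them only along the given curve. Theorem 1 uses forces along the curve, because the literal version with fields is false (Example 2). Proposition 3 says exactly when the literal version holds. It also gives a single field for all solutions under a hypothesis that allows degenerate Lagrangians. The proof of Theorem 1 does not use §4.

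### Borrowed ideas

The covector $\varepsilon$ below comes from the formulation of mechanics on $TQ\oplus T^*Q$ in [SR, YM]; see also [CEF] and [B1, Theorem 3.5]. Testing a function against a weighted copy of itself is a textbook proof of the fundamental lemma of the calculus of variations. Our simplification is to apply this device to the least-squares error.

## 2. Definitions and statement

Manifolds are finite-dimensional and all objects are smooth. Distributions are subbundles, and "constant rank" means locally constant rank. We write $B^\circ$ for the annihilator of $B$, and $L_q,L_v$ for partial derivatives.

### One system

Let $L:TQ\to\mathbb R$ be a Lagrangian and $B\subset TQ$ a distribution. Let $\pi:T^*Q\to Q$ be the projection and $\Omega=dq\wedge dp$ the canonical two-form. The *induced Dirac structure* on $T^*Q$ is

$$
D_B=\{(X,\alpha):\ T\pi(X)\in B,\ \ \alpha-i_X\Omega\in\pi^*B^\circ\}.
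$$

Here $\pi^*B^\circ$ is the annihilator of $(T\pi)^{-1}B$. The *Dirac differential* $\mathbf d_DL(q,v)$ is the covector $-L_q\,dq+v\,dp$ at the point $(q,L_v)\in T^*Q$.

Let $c=(q,v,p):[t_1,t_2]\to P:=TQ\oplus T^*Q$ be a curve, and put $z=(q,p)$. A *force along $c$* is a smooth family $f(t)\in T^*_{q(t)}Q$. The **Dirac equation** for $(L,B,f)$ is

$$
\big(\dot z,\ \mathbf d_DL(q,v)-\pi^*f\big)\in D_B .
$$

It includes the equality of base points, $p=L_v$.

A *$B$-variation* is a vector field $\xi=(\delta q,\delta v,\delta p)$ along $c$ such that $\delta q\in B$ and $\delta q$ vanishes at $t_1$ and $t_2$. The **Lagrange–d'Alembert–Pontryagin principle** for $(L,B,f)$ requires that $\dot q\in B$ and that, for every $B$-variation,

$$
\delta S+\int_{t_1}^{t_2}\langle f,\delta q\rangle\,dt=0,
\qquad\text{where}\quad
S=\int_{t_1}^{t_2}\big(L(q,v)+\langle p,\dot q-v\rangle\big)\,dt .
$$

### Interconnection

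For $i=1,\dots,n$, let $L_i$ be a Lagrangian and $\Delta_i$ a distribution on $Q_i$. Put

$$
Q=Q_1\times\dots\times Q_n,\qquad L=L_1+\dots+L_n,\qquad A=\Delta_1\times\dots\times\Delta_n .
$$

Let $\Sigma\subset TQ$ be the interaction distribution. We make the clean-intersection assumption of [JY]:

$$
\Delta:=A\cap\Sigma\quad\text{has constant rank.}
$$

The interaction structure, the tensor product and the interconnected structure are

$$
\begin{aligned}
D_{\rm int}&=\{(X,\beta):\ T\pi(X)\in\Sigma,\ \beta\in\pi^*\Sigma^\circ\},\\
D'\boxtimes D''&=\{(X,\alpha+\beta):\ (X,\alpha)\in D',\ (X,\beta)\in D''\},\\
D&=(D_{\Delta_1}\oplus\dots\oplus D_{\Delta_n})\boxtimes D_{\rm int}.
\end{aligned}
$$

The middle line is Gualtieri's definition, the pullback of $D'\oplus D''$ by the diagonal map, written out.

An *interaction force* along a curve $c=(c_1,\dots,c_n)$ is a force $F=(F_1,\dots,F_n)$ along $c$ with values in $\Sigma^\circ$.

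**Theorem 1.** *We have $D=D_\Delta$. For a curve $c$ in $TQ\oplus T^*Q$, the following are equivalent.*

- **(i)** *$(\dot z,\mathbf d_DL(q,v))\in D$ at all times.*
- **(ii)** *$\dot q\in\Sigma$, and for some interaction force $F$, each $c_i$ satisfies the Dirac equation for $(L_i,\Delta_i,F_i)$.*
- **(iii)** *$c$ satisfies the Lagrange–d'Alembert–Pontryagin principle for $(L,\Delta,0)$.*
- **(iv)** *$\dot q\in\Sigma$, and for some interaction force $F$, each $c_i$ satisfies the Lagrange–d'Alembert–Pontryagin principle for $(L_i,\Delta_i,F_i)$.*

*The same forces serve in (ii) and in (iv).*

## 3. Proof

We use two facts of linear algebra. The first is $A^\circ+\Sigma^\circ=\Delta^\circ$. The second is least squares. If $s$ is a constant-rank map of Euclidean vector bundles, there is a smooth bundle map $s^+$ such that $ss^+$ is the orthogonal projection onto $\operatorname{im}s$. Indeed, $\ker s$ and $\operatorname{im}s$ are subbundles, so we may project onto $\operatorname{im}s$ and then invert $s:(\ker s)^\perp\to\operatorname{im}s$.

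Since $\Omega$ and $A^\circ$ split over the factors, $\bigoplus_i D_{\Delta_i}=D_A$. By the definition of $\boxtimes$,

$$
D=\{(X,\alpha):\ T\pi(X)\in A\cap\Sigma,\ \ \alpha-i_X\Omega\in\pi^*(A^\circ+\Sigma^\circ)\}=D_\Delta .
$$

### Step 1. One covector

On $P$, put $\theta=p\,dq$ and $E=\langle p,v\rangle-L$. Along $c$, define

$$
\varepsilon:=dE+i_{\dot c}\,d\theta=(\dot p-L_q)\,dq+(p-L_v)\,dv+(v-\dot q)\,dp. \tag{1}
$$

The first expression shows that $\varepsilon$ does not depend on coordinates. We identify covectors on $Q$ with their pullbacks to $P$, which are the covectors with no $dv$ or $dp$ part.

For any system $(L,B,f)$,

$$
\text{the Dirac equation holds}\iff \dot q\in B\ \text{ and }\ \varepsilon-f\in B^\circ. \tag{2}
$$

To see this, note that the $dv$ part of $\varepsilon-f$ vanishes exactly when the base points agree. The remaining part is then $\mathbf d_DL-\pi^*f-i_{\dot z}\Omega$.

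Next, the product rule gives

$$
\delta\big(L+\langle p,\dot q-v\rangle\big)=\frac{d}{dt}\langle p,\delta q\rangle-\langle\varepsilon,\xi\rangle .
$$

Every term is independent of coordinates, so we may integrate along the whole curve. When $\delta q$ vanishes at the endpoints, we get

$$
\delta S=-\int_{t_1}^{t_2}\langle\varepsilon,\xi\rangle\,dt. \tag{3}
$$

### Step 2. The immediate implications

Each of (i)–(iv) includes the requirement $\dot q\in A\cap\Sigma$, so we assume it. By (1), $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$, where $\varepsilon_i$ is the covector of the $i$th subsystem. By (2) and (3), the four conditions now read as follows.

- **(i)** $\varepsilon\in A^\circ+\Sigma^\circ$.
- **(ii)** $\varepsilon-F\in A^\circ$ for some interaction force $F$.
- **(iii)** $\int\langle\varepsilon,\xi\rangle\,dt=0$ for all $\Delta$-variations $\xi$.
- **(iv)** For some interaction force $F$, $\int\langle\varepsilon-F,\xi\rangle\,dt=0$ for all $A$-variations $\xi$.

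In (iv) we have added the $n$ principles. Each is recovered by varying one factor only.

Covectors in $A^\circ$ annihilate $A$-variations, and covectors in $A^\circ+\Sigma^\circ$ annihilate $\Delta$-variations. Also, every $\Delta$-variation is an $A$-variation. Hence (ii)⇒(i)⇒(iii) and (ii)⇒(iv)⇒(iii).

### Step 3. (iii)⇒(ii)

Fix a Riemannian metric on $P$. Along $c$, the sum map

$$
s:A^\circ\oplus\Sigma^\circ\to T^*P,\qquad s(a,F)=a+F,
$$

has image $\Delta^\circ$, so it has constant rank. Define smooth sections along $c$ by

$$
(a,F)=s^+\varepsilon,\qquad r=\varepsilon-a-F .
$$

The error $r$ is orthogonal to $\Delta^\circ$. In other words, $\Delta^\circ$ annihilates the metric dual vector $r^\sharp$, so $r^\sharp$ projects to a vector in $\Delta$. Thus

$$
\xi=(t-t_1)(t_2-t)\,r^\sharp
$$

is a $\Delta$-variation, and $\langle a+F,\xi\rangle=0$. By (iii),

$$
0=\int_{t_1}^{t_2}\langle\varepsilon,\xi\rangle\,dt=\int_{t_1}^{t_2}(t-t_1)(t_2-t)\,|r|^2\,dt .
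$$

By continuity, $r=0$ on $[t_1,t_2]$. So $\varepsilon-F=a\in A^\circ$, which is (ii).

Finally, a force that serves in (ii) serves in (iv) by Step 2. Conversely, Step 3 used nothing about $\varepsilon$ except its smoothness and the integral condition. If $F$ serves in (iv), apply that step to $\varepsilon-F$, with $TQ$ in place of $\Sigma$. It gives $\varepsilon-F\in A^\circ$. ∎

## 4. The wording of the theorem

### Forces as functions of the state

A *force field* is a smooth map $TQ\to T^*Q$ covering the identity of $Q$. Evaluating it at $(q(t),v(t))$ gives a force along $c$. So (ii) or (iv) with a force field always implies (i) and (iii). The converse fails, even when every $L_i$ is regular.

**Example 2.** Take

$$
Q_1=Q_2=\mathbb R,\qquad \Delta_i=TQ_i,\qquad L_1=\tfrac12v_1^2,\qquad L_2=-\tfrac12v_2^2,\qquad \Sigma=\{v_1=v_2\}.
$$

For any function $x(t)$, consider the curve $q=(x,x)$, $v=(\dot x,\dot x)$, $p=(\dot x,-\dot x)$. It has $\dot q\in\Delta$ and $\varepsilon=\ddot x\,(dq_1-dq_2)\in\Sigma^\circ$, so it satisfies (i). Since $A^\circ=0$, the only possible force has $F_1=\ddot x$.

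Now take $x=t^2(1-t)^3$ on $[0,1]$. The state $(q,v)$ is zero at both endpoints, but $\ddot x(0)=2$ and $\ddot x(1)=0$. No function on $TQ$ produces this force.

To state when a field does exist, note that along a solution of (i), $\varepsilon$ is a covector on $Q$. Let $W=L_{vv}:T_qQ\to T_q^*Q$ be the fibre Hessian at $(q,v)$. Let $W_\Delta:\Delta_q\to\Delta_q^*$ be its restriction as a bilinear form.

**Proposition 3.**

**(a)** *Let $c$ satisfy (i). Then (ii) and (iv) hold with a force field if and only if there is a force field $e$ with*

$$
e(q(t),v(t))|_A=\varepsilon(t)|_A\quad\text{for all }t.
$$

*In particular, they do whenever $t\mapsto(q(t),v(t))$ is an embedding.*

**(b)** *Suppose that, as $(q,v)$ ranges over $\Delta$, the map $W_\Delta$ has constant rank and $\ker W_\Delta\subset\ker W$. Then one force field $F:TQ\to\Sigma^\circ$ serves in (ii) and (iv) for every solution of (i).*

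The kernel condition holds if $W_\Delta$ is nondegenerate. It also holds if $W$ is semidefinite, since then $\langle Wu,u\rangle=0$ implies $Wu=0$. So (b) covers positive definite kinetic energies, where it is classical that reaction forces are functions of the state (see [FS, Proposition 4]). It also covers degenerate systems on vector spaces with constant constraints and constant semidefinite $W$, such as linear LC circuits and spring chains with massless ports.

*Proof.* (a) If a field $F$ serves in (ii), take $e=F$.

Conversely, suppose $e$ is given, and fix a Riemannian metric on $Q$. The restriction map $\rho:\Sigma^\circ\to A^*$ has kernel $(A+\Sigma)^\circ$, so it has constant rank. By Theorem 1, $\varepsilon|_A\in\operatorname{im}\rho$. Therefore the field

$$
F=\rho^+(e|_A) \tag{4}
$$

takes values in $\Sigma^\circ$ and satisfies $F|_A=\varepsilon|_A$ along $c$. This is (ii), and (iv) holds with the same force.

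If the state curve is embedded, $\varepsilon$ is a section, over a compact embedded arc in $TQ$, of the pullback of $T^*Q$. Extending it locally and using a partition of unity gives $e$.

(b) Choose a connection $\nabla$ on $TQ$ that preserves $\Delta$, for example a direct sum of connections on $\Delta$ and $\Delta^\perp$. Let $\Gamma$ denote its Christoffel symbols. Along a solution we have $v=\dot q\in\Delta$ and $p=L_v$. Hence $u:=\nabla_tv$ lies in $\Delta$, and (1) becomes

$$
\varepsilon=Wu+b(q,v),\qquad b=L_{vq}\,v-L_q-W\,\Gamma(v,v).
$$

The field $b$ does not depend on coordinates. It is the value of (1) at time zero for the curve $(\gamma,\dot\gamma,L_v(\gamma,\dot\gamma))$, where $\gamma$ is the geodesic with initial state $(q,v)$.

Since $\varepsilon|_\Delta=0$, we have $W_\Delta u=-b|_\Delta$. Put $u_0=-W_\Delta^+(b|_\Delta)$, a smooth function of $(q,v)\in\Delta$. Along every solution,

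$$
u-u_0\in\ker W_\Delta\subset\ker W,\qquad\text{so}\qquad \varepsilon=Wu_0+b .
$$

Compose $Wu_0+b$ with the orthogonal projection $TQ\to\Delta$. This gives one field $e$ for all solutions, and (4) gives the required $F$. ∎

### The rank hypothesis

One sentence of [JY] describes cleanness as constancy of the rank of $\Sigma$. It is the rank of $A\cap\Sigma$ that must be constant, as required elsewhere in [JY] and in the restatement in [PL].

To see this, take $Q_1=\mathbb R^2$ with coordinates $(x,w)$ and $Q_2=\mathbb R$ with coordinate $y$. Let

$$
\Delta_1=TQ_1,\qquad \Delta_2=0,\qquad L_1=x,\qquad L_2=0,\qquad \Sigma=\ker(dy-w\,dx).
$$

On $[-1,1]$, the curve $q=(0,t,0)$, $v=\dot q$, $p=0$ has $\dot q\in A\cap\Sigma$ and $\varepsilon=-dx$. Every $\Delta$-variation satisfies $t\,\delta x=0$, hence $\delta x=0$, so (iii) holds. But at $t=0$ we have $A^\circ+\Sigma^\circ=\mathbb R\,dy$, so (i) and (ii) fail. The rank hypothesis of Theorem 1 therefore cannot be dropped.
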